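\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\begin{center}
\Large\textbf{Persistence of Intrinsic Chaos in Driven and Coupled Lorenz Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

\noindent
We study $N$ classical Lorenz systems under an arbitrary weak Lipschitz coupling, which may be unidirectional, mutual or time dependent. We prove that the coupled solutions can be matched with those of $N$ independent free Lorenz systems, in a volume preserving way, so that matched solutions stay close on average forever. The admissible coupling strength does not depend on $N$, and the exceptional probability at time $t$ is at most $e^{-cNt}$. It follows that a weakly driven response is sensitive even when the drive is held fixed. Almost every pair of its solutions separates by nearly the diameter of the attractor for a positive fraction of time, and generalized synchronization is impossible for every weak drive. These conclusions can fail for strong couplings. At any strength, however, every continuous coupling that is nonconstant on the attractor transmits the sensitivity of a classical Lorenz drive.

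\medskip\noindent
\textbf{Keywords:} Lorenz system; Persistence of chaos; Sensitivity; Generalized synchronization; Mean shadowing

\section{Introduction}

The equations of Lorenz \cite{Lorenz} are the standard example of sensitive dependence on initial data. Tucker \cite{Tucker} proved that they have a strange attractor at the classical parameter values, and the ergodic theory of this attractor is now well developed \cite{APPV,LY,LMP}. Less is known when the system interacts with others. One possible outcome is generalized synchronization (GS), in which the state of a response becomes a function of the state of its drive \cite{Rulkov,KP}. In practice GS is tested numerically, by an auxiliary copy of the response \cite{Abarbanel} or by conditional Lyapunov exponents \cite{PC}.

Fen \cite{Fen} asked whether a chaotic Lorenz response remains chaotic when it is driven by another Lorenz system. He proved sensitivity for couplings satisfying $\|g(x)-g(\bar x)\|\ge L_g\|x-\bar x\|$, and observed the absence of GS numerically. His theorem compares responses to two \emph{different} drive solutions, as do the related results in \cite{AF,FF}. It therefore detects the chaos inherited from the drive, and leaves open whether the response keeps any chaos of its own. In fact, we will give a coupling that meets his hypotheses and makes all responses to the same drive converge to one another.

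Our aim is to prove that under weak coupling the intrinsic chaos persists, together with all of its statistics up to a small error. The main result, Theorem \ref{main}, says that weakly coupled Lorenz systems with random initial data can be realized on one probability space with independent free Lorenz systems so that their mean distance stays small. No reparametrization of time is used, and the forcing need not be chaotic, periodic or stationary. Sensitivity under a fixed drive, with the optimal constant, and the absence of GS are consequences. A statement about typical solutions is the natural one here, because Lorenz attractors in general have neither the shadowing nor the average shadowing property \cite{Komuro,ARR}.

The closest earlier idea is the statistical stability of Ornstein and Weiss \cite{OW}. They used the Bernoulli property to compare whole trajectories of a hyperbolic system with those of its autonomous and certain random perturbations. For Lorenz attractors, weak$^*$ continuity of the physical measure is known under autonomous perturbations \cite{AS,BR,Araujo} and under particular noises \cite{MM,GV}. Large deviation bounds are known for the unforced flow \cite{AST}, and instability of all orbits survives small periodic forcing \cite{TS}. Estimates uniform in the number of units are classical for lattices of expanding maps \cite{BS,KL}, and there is a nonautonomous theory for systems with uniform loss of memory \cite{GL}. To our knowledge, no earlier result compares whole typical trajectories of the Lorenz flow under arbitrary time dependent forcing, or does so uniformly in the size of a network. The proof combines a volume estimate of Bowen--Ruelle type \cite{BowenRuelle,CYZ}, Ornstein's finite determination \cite{Ornstein}, and Marton's sequential coupling \cite{Marton}. The link between finite determination and concentration goes back to Marton and Shields \cite{MS}.

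Uniformity in $N$ matters for the picture of the atmosphere proposed in \cite{AF,Fen}, where many regions are each governed by a Lorenz system. Our result allows any number of regions, acting on one another in both directions.

Section \ref{model} describes the model and the facts we use. Section \ref{shadow} states the main theorem, and Section \ref{sens} applies it to sensitivity and GS. Section \ref{strong} treats couplings of arbitrary strength. Section \ref{concl} concludes, and the Appendix proves the main theorem.

\section{The model}\label{model}

Let $\varphi_t$ be the flow of the Lorenz field
\[
f(u)=\big(10(u_2-u_1),\ 28u_1-u_2-u_1u_3,\ u_1u_2-\tfrac83u_3\big),
\]
let $\Lambda$ be its attractor, and let $\mu$ be the physical measure on $\Lambda$. Fix a bounded open set $U\supset\Lambda$ whose closure lies in the basin of $\Lambda$, and an open ball $B$ containing the closure of $\bigcup_{t\ge0}\varphi_t(U)$. Let $m$ be normalized Lebesgue measure on $U$, and write $m^N,\mu^N$ for product measures. The norm $\|\cdot\|$ is always Euclidean.

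We consider the system
\begin{equation}\label{net}
\dot y_i=f(y_i)+G_i(t,y),\qquad y=(y_1,\dots,y_N)\in(\R^3)^N .
\end{equation}
The coupling $G=(G_1,\dots,G_N)$ is called \emph{$\eps$-weak} if it is measurable in $t$ and
\[
\max_i\|G_i(t,y)\|\le\eps,\qquad \|G(t,y)-G(t,\bar y)\|\le\eps\|y-\bar y\|
\]
for all $t\ge0$ and $y,\bar y\in B^N$. An example is $G_i=\sum_jc_{ij}(t)(y_j-y_i)+p_i(t)$, where the signals $p_i$ and the row and column sums of $(|c_{ij}|)$ are small. Small parameter mismatches between the units can also be absorbed in $G$.

We need three properties of the free flow. There are a continuous invariant splitting $\R^3=E^s_u\oplus E^c_u$ over $\Lambda$, with $\dim E^c_u=2$, and an integer $\tau\ge1$ for which the following hold. Here
\[
T=\varphi_\tau,\qquad \theta=e^{-3\tau},\qquad \psi(u)=\log\big|\det DT(u)|_{E^c_u}\big| .
\]
\begin{itemize}
\item[(P1)] $\|DT\,v\|\ge\theta\|v\|$ on $E^c$, $\|DT\,v\|\le\frac\theta2\|v\|$ on $E^s$, and $\psi\ge3$.
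\item[(P2)] Every $T$-invariant probability $\nu$ on $\Lambda$ has entropy $h_\nu(T)\le\int\psi\,d\nu$, with equality only for $\nu=\mu$.
\item[(P3)] $(T,\mu)$ is Bernoulli, and the support of $\mu$ is $\Lambda$.
\end{itemize}

These follow from published results. The Bernoulli property is \cite[Theorem 2]{LMP}, which applies to the classical equations (see also \cite{LuoYang}). The statement on the support is in \cite{APPV}.

By \cite{Tucker}, $\Lambda$ is singular hyperbolic (see \cite{APPV}). Thus it has a dominated splitting as above, $f(u)\in E^c_u$, and areas in $E^c$ grow at a uniform exponential rate. Since $\operatorname{div}f=-41/3$, we get $\|D\varphi_t|_{E^s}\|=O(e^{-41t/3})$. The only equilibrium in $\Lambda$ is the origin, where the smaller exponent along $E^c$ is $-8/3$. Every other ergodic measure has one zero and one positive exponent along $E^c$. The uniform growth rate of a continuous subadditive cocycle is the supremum of its rates over ergodic measures \cite{Schreiber}. Hence $\|(D\varphi_t|_{E^c})^{-1}\|\le e^{3t}$ for large $t$, and (P1) holds for large $\tau$.

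For the point mass at the origin, the inequality in (P2) is strict. For any other ergodic measure of the flow, $\int\psi\,d\nu$ is the only positive exponent of $T$, so the inequality is Ruelle's. Equality makes $\nu$ a Sinai--Ruelle--Bowen measure \cite{LedYoung}, and $\mu$ is the only one \cite{APPV,LY}. Ergodic decomposition extends this to all measures invariant under the flow. If $\nu$ is only $T$-invariant, then $\frac1\tau\int_0^\tau(\varphi_s)_*\nu\,ds$ is flow invariant and has the same entropy and the same integral of $\psi$. If this average is $\mu$, then $\nu=\mu$, because $\mu$ is ergodic for $T$.

\section{Mean shadowing in the coupled system}\label{shadow}

We let $\varphi_t$ act on $(\R^3)^N$ coordinatewise, and we write
\[
d_N(y,u)=\frac1N\sum_{i=1}^N\|y_i-u_i\|,\qquad \langle F(s)\rangle_t=\frac1t\int_0^tF(s)\,ds .
\]

\begin{theorem}\label{main}
For every $\eta>0$ there are positive numbers $\eps,c,t_1$ such that the following holds for every $N\ge1$ and every $\eps$-weak coupling $G$. All solutions of \eqref{net} with $y(0)\in U^N$ remain in $B^N$, and:
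\begin{itemize}
\item[(i)] There is a probability measure $\lambda$ on $U^N\times U^N$, with both marginals equal to $m^N$, such that for all $t\ge t_1$,
\[
\lambda\Big\{(y(0),u):\ \big\langle d_N(y(s),\varphi_s(u))\big\rangle_t>\eta\Big\}\le e^{-cNt}.
\]
\item[(ii)] If $\Psi(s,y)$ is measurable in $s$ and $|\Psi(s,y)-\Psi(s,\bar y)|\le d_N(y,\bar y)$, then for all $t\ge t_1$,
\[
m^N\Big\{y(0):\ \Big|\Big\langle\Psi(s,y(s))-\int\Psi(s,\cdot)\,d\mu^N\Big\rangle_t\Big|>\eta\Big\}\le e^{-cNt}.
\]
\end{itemize}
\end{theorem}

The proof is given in the Appendix. The averaged quantities are bounded by $\diam B$. So the Borel--Cantelli lemma, applied at integer times, shows that in both parts the upper limit as $t\to\infty$ is at most $\eta$ almost surely.

Under $\lambda$ the free solutions $\varphi_s(u_1),\dots,\varphi_s(u_N)$ are independent, so the coupled units are nearly independent on average. They are also nearly independent of any external signal $x(s)$, since in (ii) one may take $\Psi(s,y)=\Phi(x(s),y)$ with $\Phi$ merely Borel in $x$.

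Two features of the theorem cannot be improved. First, the order $Nt$ of the exponent in (ii) is optimal. For $G=0$, a set of initial data of measure at least $e^{-\mathrm{const}\cdot Nt}$ stays near the origin up to time $t$, and there the average of $\Psi=d_N(y,0)$ is far from its mean. Second, the Lipschitz constant of $G$ must be small, and not merely bounded. Let $N=1$, let $\chi$ be a smooth cutoff equal to $1$ near $0$, and put $G(y)=-\chi(y/h)(f(y)+y)$. This coupling has size $O(h)$ and Lipschitz constant $O(1)$, but it turns the origin into a sink.

\section{Sensitivity and the absence of generalized synchronization}\label{sens}

Consider the response
\begin{equation}\label{resp}
\dot y=f(y)+p(t),
\end{equation}
and denote its solutions by $y(t,y_0)$. In \cite{Fen} the signal is $p(t)=g(x(t))$, where $x(t)$ solves another Lorenz system. We allow any locally integrable signal that is \emph{$\eps$-small}, meaning that $\|\int_s^tp\|\le\eps$ whenever $0\le t-s\le1$. This includes every signal bounded by $\eps$. It also includes signals of arbitrarily large amplitude that oscillate rapidly.

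To apply Theorem \ref{main}, put $\xi(t)=\int_0^te^{s-t}p(s)\,ds$. Integration by parts, with the bound $\|\int_s^tp\|\le\eps(1+t-s)$, gives $\|\xi\|\le2\eps$. The function $\hat y=y-\xi$ has the same initial value as $y$ and solves \eqref{net} with $N=1$ and the $O(\eps)$-weak coupling
\begin{equation}\label{red}
G(t,\hat y)=f(\hat y+\xi(t))-f(\hat y)+\xi(t).
\end{equation}
Two copies of this equation form an $O(\eps)$-weak system with $N=2$. The substitution does not change differences of solutions.

In the next theorem both solutions receive the same signal.

\begin{theorem}\label{thsens}
Let $0<d<\diam\Lambda$. There are $\eps,\vartheta>0$ such that for every $\eps$-small signal:
\begin{itemize}
\item[(i)] for almost every $(y_0,y_1)\in U^2$, the set of times at which $\|y(t,y_0)-y(t,y_1)\|>d$ has lower density at least $\vartheta$;
\item[(ii)] for every $y_0\in U$ and almost every $y_1\in U$, the same holds with $d/2$ in place of $d$.
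\end{itemize}
\end{theorem}

\noindent\textbf{Proof.}
The number $\gamma=\frac12\iint(\|u-u'\|-d)_+\,d\mu\,d\mu$ is positive, since $\mu$ has support $\Lambda$. We use Theorem \ref{main}(ii) with $\eta=\gamma/2$. For (i), take $N=2$ and $\Psi(u,u')=\frac12(\|u-u'\|-d)_+$, whose mean is $\gamma$. For (ii), take $N=1$ and $\Psi(s,u)=(\|u-\hat y(s,y_0)\|-d/2)_+$, whose mean is at least $\gamma$ by the triangle inequality. In both cases the time averages of $\Psi$ almost surely have lower limit at least $\gamma/2$. Since $\Psi\le\diam B$ along solutions, the times at which $\Psi>0$ have lower density at least $\vartheta=\gamma/(2\diam B)$. $\square$

\medskip
The constant $\diam\Lambda$ is optimal, because for small $\eps$ all solutions eventually stay in a small neighborhood of $\Lambda$. Differences of solutions are uniformly Lipschitz in $t$. Applying the theorem with a slightly larger $d$ therefore gives separation on infinitely many disjoint intervals of a fixed length. The definition of sensitivity in \cite{Fen} asks for one such interval and one nearby point.

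The next result proves the absence of GS and determines the outcome of both numerical tests. Put $r_\mu=\min_z\int\|u-z\|\,d\mu(u)$, which is positive.

\begin{theorem}\label{thgs}
For every $\eta>0$ there is $\eps>0$ such that for every $\eps$-small signal:
\begin{itemize}
\item[(i)] for every measurable curve $z(t)$ and almost every $y_0\in U$,
\[
\liminf_{t\to\infty}\big\langle\|y(s,y_0)-z(s)\|\big\rangle_t\ge r_\mu-\eta;
\]
\item[(ii)] for almost every $(y_0,y_1)\in U^2$, every limit point of the empirical distributions of $(y(s,y_0),y(s,y_1))$ is within $\eta$ of $\mu\times\mu$ in the Kantorovich metric associated with $d_2$;
\item[(iii)] for every $y_0\in U$, $\ \liminf_{t\to\infty}t^{-1}\log\|\partial y(t,y_0)/\partial y_0\|\ge1/(2\tau)$.
\end{itemize}
\end{theorem}

\noindent\textbf{Proof.}
For (i), apply Theorem \ref{main}(ii) to $\Psi(s,u)=\|u+\xi(s)-z(s)\|$. For (ii), apply it with $N=2$ and $\eta/2$ to a countable dense family of $1$-Lipschitz functions. The shift by $\xi$ adds at most $2\eps$, which we may assume is below $\eta/2$. For (iii), note that \eqref{red} is smooth in $\hat y$, so estimate \eqref{jac} of the Appendix holds along every solution. Since $\psi\ge3$, it gives $\|J_L\|^2\ge K_1^{-1}e^L$ for the derivative $J_L$ of the solution map from time $t_0$ to time $t_0+L\tau$. Derivatives over bounded time intervals are uniformly bounded, and so are their inverses. $\square$

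\medskip
Take $\eta<r_\mu$ and $z(t)=\Theta(x(t))$ in (i), where $x(t)$ is the drive and $\Theta$ is any Borel map. Then the relation $\|y(t)-\Theta(x(t))\|\to0$ holds only on a null set of initial data in $U$, so GS does not occur. Since $z$ may depend on the whole past and future of the drive, lag and anticipating synchronization are excluded as well. Part (ii) says that the auxiliary system plot is close to that of two independent systems. Part (iii), an analogue for arbitrary signals of the instability in \cite{TS}, says that the largest conditional Lyapunov exponent is always positive.

\section{Couplings of arbitrary strength}\label{strong}

Let $\bar f$ be the Lorenz field with arbitrary positive parameters $\bar\sigma,\bar r,\bar b$, let $g:\R^3\to\R^3$ be continuous, and consider
\begin{equation}\label{big}
\dot x=f(x),\qquad \dot y=\bar f(y)+g(x),\qquad x(0)\in U .
\end{equation}
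With $w=y-(0,0,\bar r+\bar\sigma)$ and $g^*=(0,0,\bar b(\bar r+\bar\sigma))$, one has
\begin{equation}\label{energy}
\tfrac12\tfrac{d}{dt}\|w\|^2=-\bar\sigma w_1^2-w_2^2-\bar bw_3^2+w\cdot(g(x)-g^*).
\end{equation}
Hence all responses eventually stay in one fixed ball.

Some restriction on the coupling is necessary in Section \ref{sens}. Let $\bar f=f$ and $g(x)=g^*+x/\sup_B\|\cdot\|$. This coupling satisfies the lower Lipschitz condition of \cite{Fen}, and \eqref{energy} gives $\limsup\|w\|\le1$. Let $e=w-\bar w$ and $\hat w=(w+\bar w)/2$, where $w,\bar w$ are two responses to the same drive. Then
\[
\tfrac12\tfrac{d}{dt}\|e\|^2=-10e_1^2-e_2^2-\tfrac83e_3^2+e_1(\hat w_2e_3-\hat w_3e_2)\le-\big(1-\tfrac12\|\hat w\|\big)\|e\|^2 .
\]
So $e\to0$ exponentially, and the response has lost its own chaos.

The inherited sensitivity, in contrast, needs neither weak coupling nor the lower Lipschitz condition.

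\begin{theorem}\label{thbig}
Suppose that $g$ is not constant on $\Lambda$. There is $\eps_1>0$ such that for every $x(0)\in U$, almost every $\bar x(0)\in U$, and all $y(0),\bar y(0)\in\R^3$, the corresponding solutions of \eqref{big} satisfy $\liminf_{t\to\infty}\langle\|y-\bar y\|\rangle_t\ge\eps_1$.
\end{theorem}

\noindent\textbf{Proof.}
The number $r_g=\min_z\int\|g-z\|\,d\mu$ is positive by (P3). Put $\Gamma=g(x)-g(\bar x)$ and $e=y-\bar y$. Apply Theorem \ref{main}(ii), with $G=0$ and $\eta\to0$, to multiples of $\Psi(s,u)=\|\tilde g(u)-g(x(s))\|$, where $\tilde g$ runs through a sequence of Lipschitz maps converging to $g$ uniformly on $B$. This gives $\liminf\langle\|\Gamma\|\rangle_t\ge r_g$ for almost every $\bar x(0)$.

Choose $h>0$, independently of the solutions, so that $\Gamma$ varies by at most $r_g/2$ on intervals of length $h$. Let $\bar L$ be a Lipschitz constant of $\bar f$ on the absorbing ball. As in \cite{Fen}, we integrate the equation for $e$. For large $t$ this gives
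\[
h\big(\|\Gamma(t)\|-\tfrac12r_g\big)\le\Big\|\int_t^{t+h}\Gamma\Big\|\le\|e(t+h)\|+\|e(t)\|+\bar L\int_t^{t+h}\|e\| .
\]
Averaging in $t$ proves the claim with $\eps_1=hr_g/(4+2h\bar L)$. $\square$

\medskip
The hypothesis cannot be omitted, since for $g\equiv g^*$ all responses tend to one point. Almost every orbit in $U$ is asymptotic to an orbit in $\Lambda$ \cite[Theorem C]{Araujo}, so $\bar x$ can also be chosen on the attractor. Thus, for the classical drive, Theorem \ref{thbig} contains the sensitivity theorem of \cite{Fen}.

\section{Conclusions}\label{concl}

Weak coupling changes typical Lorenz trajectories only slightly in the mean, once initial data are suitably matched. This holds for every time dependence and uniformly in the number of units. In particular, a weakly driven response keeps its own sensitivity and cannot synchronize with its drive. In the regional picture of the atmosphere, exact knowledge of a weak external influence does not make a region predictable.

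The threshold $\eps$ comes from a compactness argument and is not explicit. We therefore make no claim about GS in the strongly coupled numerical example of \cite{Fen}. Also, the estimates that are uniform in $N$ concern averages over the units. Explicit thresholds, and uniform estimates for each unit of a mutually coupled network, are left open.

\section*{Appendix: Proof of Theorem \ref{main}}

We cut each trajectory into long blocks and encode each block by a symbol. Lemma \ref{ent} shows that a distribution of blocks with almost the entropy allowed by (P2) is close to $\mu$. Lemmas \ref{cone} and \ref{vol} show that the coupled system produces this much entropy. We then replace the blocks, one at a time, by independent free ones.

For $\ell\ge1$ put
\[
S_\ell\psi=\sum_{k=0}^{\ell-1}\psi\circ T^k,\qquad \rho_\ell(u,v)=\frac1\ell\sum_{k=0}^{\ell-1}\|T^ku-T^kv\| .
\]
Fix $\delta>0$. In each level set $\{u\in\Lambda: r\le S_\ell\psi(u)<r+1\}$, $r\in\mathbb Z$, choose a maximal subset whose distinct points satisfy $\max_{k<\ell}\|T^ku-T^kv\|\ge\delta$. There are $O(\ell)$ nonempty levels, and the union $A_\ell$ of the chosen subsets is finite. By maximality there is a Borel map $\alpha:\Lambda\to A_\ell$ with
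\begin{equation}\label{code}
\max_{k<\ell}\|T^ku-T^k\alpha(u)\|<\delta,\qquad |S_\ell\psi(u)-S_\ell\psi(\alpha(u))|<1 .
\end{equation}
For a probability $P$ on $A_\ell$ with Shannon entropy $H(P)$, let
\[
D(P)=\int S_\ell\psi\,dP-H(P),
\]
and let $W(P)$ be the minimum of $\mathbb E\rho_\ell(a,v)$ over all joint laws with $a\sim P$ and $v\sim\mu$.

We use the following theorem of Ornstein \cite{Ornstein,Shields}. The process generated by a finite partition of a Bernoulli system is \emph{finitely determined}: if stationary ergodic processes on the same alphabet converge to it in finite-dimensional distributions and in entropy, then they have stationary joinings with it in which the probability of disagreement at time $0$ tends to zero.

\begin{lemma}\label{ent}
For all $\eta,\delta>0$ there are $C>0$ and $\ell_0$ such that $W(P)\le\eta+CD(P)/\ell$ for every $\ell\ge\ell_0$ and every probability $P$ on $A_\ell$.
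\end{lemma}

\noindent\textbf{Proof.}
Let $\ell_n\to\infty$, and let $P_n$ be probabilities on $A_{\ell_n}$. We claim that
\begin{itemize}
\item[(a)] $\liminf D(P_n)/\ell_n\ge0$;
\item[(b)] if $D(P_n)/\ell_n\to0$, then $W(P_n)\to0$.
\end{itemize}
It suffices to treat subsequences along which $\nu_n=\ell_n^{-1}\sum_{k<\ell_n}T^k_*P_n$ converges weakly. The limit $\nu$ is $T$-invariant, and $\ell_n^{-1}\int S_{\ell_n}\psi\,dP_n\to\int\psi\,d\nu$.

Let $\zeta$ be a finite partition of $\Lambda$ into sets of diameter less than $\delta$ with $\nu$-null boundaries, and write $\zeta^\ell=\bigvee_{k<\ell}T^{-k}\zeta$. An atom of $\zeta^\ell$ contains at most one point of $A_\ell$ from each level. Hence $H(P_n)\le H_{P_n}(\zeta^{\ell_n})+O(\log\ell_n)$. Misiurewicz's estimate \cite[proof of Theorem 8.6]{Walters} states that for fixed $k$,
\[
\frac1{\ell_n}H_{P_n}(\zeta^{\ell_n})\le\frac1kH_{\nu_n}(\zeta^k)+\frac{2k\log\#\zeta}{\ell_n}.
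\]
Letting $n\to\infty$ and then $k\to\infty$, and using (P2), we obtain
\begin{equation}\label{chain}
\limsup\frac{H(P_n)}{\ell_n}\le\limsup\frac{H_{P_n}(\zeta^{\ell_n})}{\ell_n}\le h_\nu(T,\zeta)\le h_\nu(T)\le\int\psi\,d\nu .
\end{equation}
This proves (a). Under the hypothesis of (b), $H(P_n)/\ell_n\to\int\psi\,d\nu$, so equality holds throughout \eqref{chain}. Therefore $\nu=\mu$ and $H_{P_n}(\zeta^{\ell_n})/\ell_n\to h_\mu(T,\zeta)$.

Let $X$ be the stationary process of $\zeta$-names under $\mu$. Form a process $X'$ by concatenating independent $\zeta$-names of length $\ell_n$ drawn from $P_n$, with a uniformly random phase $R\in\mathbb Z/\ell_n\mathbb Z$. Here $R=0$ means that a name begins at time $0$. The process $X'$ is stationary and ergodic, with entropy $H_{P_n}(\zeta^{\ell_n})/\ell_n$. Its $k$-block probabilities differ from those of $\nu_n$ by at most $k/\ell_n$, so they converge to those of $X$. By finite determination there are stationary joinings with $\mathbb P(X'_0\ne X_0)\to0$. Adjoin $R$ to such a joining, conditionally independently of $X$ given $X'$.

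The law of $X$ given $R=0$ is absolutely continuous with respect to the law of $X$, and it is invariant under the $\ell_n$-th power of the shift. That power is ergodic, so the two laws coincide. Conditioning on $R=0$ thus couples a $P_n$-name with a $\mu$-name. By stationarity,
\[
\frac1{\ell_n}\sum_{k<\ell_n}\mathbb P(X'_k\ne X_k\mid R=0)=\mathbb P(X'_0\ne X_0)\to0 .
\]
Drawing points conditionally on their names gives $\limsup W(P_n)\le\diam\zeta$. Since $\zeta$ can be arbitrarily fine, (b) follows.

By (a) and (b) there are $\gamma>0$ and $\ell_0$ such that $W(P)\le\eta/2$ whenever $\ell\ge\ell_0$ and $D(P)\le\gamma\ell$. Put $C=\diam\Lambda/\gamma$. By (a), we can enlarge $\ell_0$ so that always $CD(P)/\ell\ge-\eta/2$. This proves the inequality when $D(P)\le\gamma\ell$. Otherwise it follows from $W(P)\le\diam\Lambda$. $\square$

\medskip
Write $|y|_\infty=\max_i\|y_i\|$. For $u\in\Lambda^N$, let $\Pi^s_u$ and $\Pi^c_u$ be the projections of the splitting of $\R^{3N}$ into $E^s_u=\prod_iE^s_{u_i}$ and $E^c_u=\prod_iE^c_{u_i}$. These projections and $DT(u)$ are block diagonal. Their norms, and their moduli of continuity with respect to $|\cdot|_\infty$, are therefore bounded independently of $N$. Define the cone
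\[
\mathcal C(u)=\{v:\|\Pi^s_uv\|\le\|\Pi^c_uv\|\},
\]
and note that $\|v\|\le2\|\Pi^c_uv\|$ on it.

\begin{lemma}\label{cone}
For each $\kappa>0$ there is $\omega=\omega(\kappa)>0$, independent of $N$, with the following property. Suppose that $u,u'\in\Lambda^N$, $|u'-Tu|_\infty\le\omega$, $v\in\mathcal C(u)$ and $\|v'-DT(u)v\|\le\omega\|v\|$. Then
\[
v'\in\mathcal C(u'),\qquad \|\Pi^c_{u'}v'\|\ge e^{-\kappa}\|DT(u)\Pi^c_uv\| .
\]
\end{lemma}

\noindent\textbf{Proof.}
For $*\in\{s,c\}$, invariance of the splitting gives
\[
\Pi^*_{u'}v'-DT(u)\Pi^*_uv=\Pi^*_{u'}\big(v'-DT(u)v\big)+(\Pi^*_{u'}-\Pi^*_{Tu})DT(u)v .
\]
The right side has norm at most $r\theta\|\Pi^c_uv\|$, where $r\to0$ as $\omega\to0$, uniformly in $N$. By (P1),
\[
\|\Pi^s_{u'}v'\|\le(\tfrac12+r)\theta\|\Pi^c_uv\|,\qquad
\|\Pi^c_{u'}v'\|\ge(1-r)\|DT(u)\Pi^c_uv\|\ge(1-r)\theta\|\Pi^c_uv\| .
\]
It suffices to have $r\le\min\{\frac14,1-e^{-\kappa}\}$. $\square$

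\medskip\noindent\textbf{Choice of constants.}
Let $\eps\le1$, let $y,\tilde y$ be solutions of \eqref{net} in $B^N$, and let $u\in\Lambda^N$. There is $K\ge1$, depending only on $f,B,\tau$, such that
\begin{gather}
\|y_i(t+s)-\varphi_s(u_i)\|\le K\big(\eps+\|y_i(t)-u_i\|\big),\qquad 0\le s\le\tau,\label{g1}\\
\|e(t+\tau)-DT(u)e(t)\|\le K\big(\eps+|y(t)-u|_\infty+|\tilde y(t)-u|_\infty\big)\|e(t)\|,\label{g2}
\end{gather}
where $e=y-\tilde y$. The first bound is Gronwall's inequality for a single unit. For the second, observe that $e(t+s)$ solves the variational equation along $\varphi_s(u)$ up to an error of norm at most
\[
\Big(\eps+\mathrm{const}\cdot\big(|y(t+s)-\varphi_s(u)|_\infty+|\tilde y(t+s)-\varphi_s(u)|_\infty\big)\Big)\|e(t+s)\| .
\]
Now use \eqref{g1}, Gronwall's inequality and variation of constants. We also take $K$ to be a Lipschitz constant for $\varphi_s$ on $\Lambda$, $0\le s\le\tau$.

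Let $\pi:\R^3\to\Lambda$ be a Borel nearest point map, applied coordinatewise to vectors. Given $\eta>0$, we make the following choices in order. None depends on $N$ or $G$.
\begin{enumerate}
\item Choose $\delta\le\eta$ such that $11K\delta\le\omega(1)$, and such that $E^c_{u'}\subset\mathcal C(u)$ whenever $|u-u'|_\infty\le6\delta$.
\item Take $C,\ell_0$ from Lemma \ref{ent}, and fix an integer $\ell\ge\max\{\ell_0,5C/\eta\}$.
\item Choose $\beta\le\min\{\delta,1\}$ such that $3K\beta\le\min\{\omega(1),\omega(1/\ell)\}$ and the $\beta$-neighborhood of $\Lambda$ lies in $U$. By iterating \eqref{g1} and using the continuity of $\psi$, we can also require the following. If $\eps\le\beta$ and $y_i(t)$ is within $\beta$ of $u=\pi(y_i(t))$, then
\begin{equation}\label{block}
\max_{0\le s\le\ell\tau}\|y_i(t+s)-\varphi_s(u)\|\le\delta,\qquad
\Big|\sum_{k<\ell}\psi\big(\pi(y_i(t+k\tau))\big)-S_\ell\psi(u)\Big|\le1 .
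\end{equation}
\item Choose a positive multiple $t_0$ of $\ell\tau$ such that $\varphi_t(U)$ is within $\beta/2$ of $\Lambda$ for all $t\ge t_0$.
\item Choose $\eps\le\beta$ so that every curve starting in $U$ with $\|\dot y_i-f(y_i)\|\le\eps$ stays, for a time $2t_0$, in $B$ and at distance less than $\beta/2$ from the free solution with the same initial value.
\end{enumerate}
Apply the last condition successively from the times $0,t_0,2t_0,\dots$. It shows that solutions starting in $U^N$ remain in $B^N$, and that all their components are within $\beta$ of $\Lambda$ for $t\ge t_0$.

For such a solution put $y^k=y(t_0+k\tau)$ and $u^k=\pi(y^k)$. By \eqref{g1}, $|u^{k+1}-Tu^k|_\infty\le3K\beta$. The \emph{symbols} of the solution are
\[
a_{qN+i}=\alpha(u^{q\ell}_i)\in A_\ell,\qquad q\ge0,\quad 1\le i\le N .
\]

\begin{lemma}\label{vol}
There is $K_2>0$, independent of $N$ and $G$, such that for $M=nN$ the $m^N$-measure of the initial data with prescribed symbols $a_1,\dots,a_M$ is at most
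\[
\exp\Big(K_2N+4M-\sum_{j\le M}S_\ell\psi(a_j)\Big).
\]
\end{lemma}

\noindent\textbf{Proof.}
The solution maps are bi-Lipschitz, so the possible values of $y^0$ form an open set. By Rademacher's theorem, the derivatives $J_k$ of the maps $y^0\mapsto y^k$ exist almost everywhere on it. Where they exist, \eqref{g2} gives
\[
\|J_{k+1}v-DT(u^k)J_kv\|\le3K\beta\|J_kv\| .
\]
Let $E\subset\mathcal C(u^0)$ be a subspace of dimension $2N$. By Lemma \ref{cone} and induction, every $v\in E$ satisfies $J_kv\in\mathcal C(u^k)$ and
\[
\|\Pi^c_{u^{k+1}}J_{k+1}v\|\ge e^{-1/\ell}\|DT(u^k)\Pi^c_{u^k}J_kv\| .
\]
For a linear map $Q$ on $E$, write $\Jac Q=\sqrt{\det Q^*Q}$. The determinant is monotone on nonnegative quadratic forms, so
\[
\Jac(\Pi^c_{u^{k+1}}J_{k+1}|_E)\ge\exp\Big(\sum_i\psi(u^k_i)-2N/\ell\Big)\Jac(\Pi^c_{u^k}J_k|_E).
\]
Moreover, $\Jac(\Pi^c_{u^0}|_E)\ge2^{-2N}$, and the projections are uniformly bounded. Hence, with $K_1$ independent of $N$,
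\begin{equation}\label{jac}
\Jac(J_L|_E)\ge K_1^{-N}\exp\Big(\sum_{k<L}\sum_i\psi(u^k_i)-2NL/\ell\Big),\qquad L\ge1 .
\end{equation}

Now put $L=n\ell$, and let $Z$ be the set of values $y^0$ of the solutions with the prescribed symbols. We may assume that $Z$ is nonempty. Fix one of these solutions and denote its points $u^k$ by $\bar u^k$. By \eqref{code} and \eqref{block}, every solution from $Z$ has $|y^k-\bar u^k|_\infty\le4\delta+\beta\le5\delta$ for $k<L$. In particular, $E=E^c_{\bar u^0}$ lies in $\mathcal C(u^0)$. Then \eqref{code}, \eqref{block} and \eqref{jac} give
\begin{equation}\label{jac2}
\Jac(J_L|_E)\ge K_1^{-N}\exp\Big(\sum_{j\le M}S_\ell\psi(a_j)-4M\Big)\quad\text{almost everywhere on }Z .
\end{equation}

Slice $Z$ by affine planes parallel to $E$. The difference of two solutions from one slice starts in $\mathcal C(\bar u^0)$. It satisfies \eqref{g2} at $u=\bar u^k$ with a factor at most $11K\delta\le\omega(1)$. By Lemma \ref{cone}, after $L$ steps it lies in $\mathcal C(\bar u^L)$. Thus $\Pi^c_{\bar u^L}$ is injective on the image of the slice under $y^0\mapsto y^L$, and its inverse there is $2$-Lipschitz. The set $\Pi^c_{\bar u^L}(B^N)$ is a product of $N$ planar sets of bounded area. So the image of the slice has $2N$-dimensional measure at most $\mathrm{const}^N$.

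By the area formula, the measure of almost every slice is at most $\mathrm{const}^N$ divided by the right side of \eqref{jac2}. The slices are indexed by the orthogonal projection of $B^N$ onto $E^\perp$, which is a product of $N$ intervals of length $\diam B$. Fubini's theorem therefore bounds the volume of $Z$ by $\mathrm{const}^N\exp(4M-\sum_jS_\ell\psi(a_j))$. Finally, the map $y^0\mapsto y(0)$ has a Lipschitz constant independent of $N$ and $G$. Passing to $m^N$ thus costs another factor $\mathrm{const}^N$. $\square$

\medskip\noindent\textbf{Proof of Theorem \ref{main}.}
Let $P_j$ be the conditional law of $a_j$ given $a_1,\dots,a_{j-1}$, when $y(0)$ has law $m^N$. We construct pairs $(a_j,v_j)\in A_\ell\times\Lambda$ recursively. Given the $\sigma$-algebra $\mathcal F_{j-1}$ of the earlier pairs, draw $(a_j,v_j)$ from a coupling of $P_j$ and $\mu$ that attains $W(P_j)$. Then $(a_j)$ has the law of the symbol sequence, while the $v_j$ are independent with law $\mu$. Finally, draw $y(0)$ from $m^N$ conditioned on the whole symbol sequence. It has law $m^N$, and its symbols are almost surely the $a_j$.

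Put
\[
I_j=S_\ell\psi(a_j)+\log P_j(a_j),\qquad Y_j=\rho_\ell(a_j,v_j)-\frac C\ell I_j .
\]
The product $\prod_{j\le M}P_j(a_j)$ is the measure estimated in Lemma \ref{vol}. Hence, for $M=nN$ with $n\ge K_2$,
\begin{equation}\label{info}
\frac C\ell\sum_{j\le M}I_j\le\frac C\ell(K_2N+4M)\le\eta M .
\end{equation}
On the other hand, Lemma \ref{ent} gives
\[
\mathbb E(Y_j\mid\mathcal F_{j-1})=W(P_j)-CD(P_j)/\ell\le\eta .
\]
Let $s_0=\ell/C$. Then $e^{s_0|Y_j|}\le\mathrm{const}/P_j(a_j)$, so $\mathbb E(e^{s_0|Y_j|}\mid\mathcal F_{j-1})\le\mathrm{const}\cdot\#A_\ell$. For $0<s\le s_0$ we have $e^{sY}\le1+sY+(s/s_0)^2e^{s_0|Y|}$. Consequently there is $s_1>0$, independent of $N$, $G$ and $j$, with $\mathbb E(e^{s_1Y_j}\mid\mathcal F_{j-1})\le e^{2s_1\eta}$. Markov's inequality and \eqref{info} now yield
\begin{equation}\label{tail}
\mathbb P\Big(\sum_{j\le M}\rho_\ell(a_j,v_j)>4\eta M\Big)\le\mathbb P\Big(\sum_{j\le M}Y_j>3\eta M\Big)\le e^{-s_1\eta M}.
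\end{equation}

Define a random path $w$, made of independent free orbit segments, by
\[
w_i(t_0+q\ell\tau+s)=\varphi_s(v_{qN+i}),\qquad 0\le s<\ell\tau .
\]
Fill $[0,t_0)$ in the same way, with further independent samples from $\mu$. The law of $w$ does not depend on $G$, and $w(s)$ has law $\mu^N$ for every $s$. By \eqref{code} and \eqref{block}, the mean of $\|y_i-w_i\|$ over the block with index $j=qN+i$ is at most $\delta+K\delta+K\rho_\ell(a_j,v_j)$. With $n=\lfloor(t-t_0)/(\ell\tau)\rfloor$ we get
\[
\langle d_N(y,w)\rangle_t\le\frac{(t_0+\ell\tau)\diam B}{t}+\delta+K\delta+\frac KM\sum_{j\le M}\rho_\ell(a_j,v_j).
\]
Together with \eqref{tail}, this gives $c_1,t_1>0$, independent of $N$ and $G$, such that
\begin{equation}\label{key}
\mathbb P\big(\langle d_N(y,w)\rangle_t>7K\eta\big)\le e^{-c_1Nt},\qquad t\ge t_1 .
\end{equation}

To prove (i), carry out the construction both for $G$ and for the zero coupling. Realize the two constructions with the same path $w$, conditionally independently given $w$. Let $\lambda$ be the joint law of the two initial values. Both marginals are $m^N$. By \eqref{key} and the triangle inequality, the mean distance between the two solutions exceeds $14K\eta$ with probability at most $2e^{-c_1Nt}$.

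To prove (ii), consider $\langle\Psi(s,w(s))-\int\Psi(s,\cdot)\,d\mu^N\rangle_t$. It has mean zero and depends on at most $2Nt/(\ell\tau)$ independent samples. Changing one sample changes it by at most $\ell\tau\diam\Lambda/(Nt)$. By the bounded differences inequality \cite{McD}, its modulus exceeds $\eta$ with probability at most
\[
2\exp\Big(-\frac{\eta^2Nt}{\ell\tau(\diam\Lambda)^2}\Big).
\]
Outside the event in \eqref{key}, replacing $w$ by $y$ changes the average by at most $7K\eta$.

The constant $K$ does not depend on $\eta$. We may therefore start with $\eta/(14K)$ in place of $\eta$. Decreasing $c$ and increasing $t_1$ absorbs the prefactors and completes the proof. $\square$

\end{document}
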